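# Tunneling in infinite volume: an exact rate and a sharp condition for symmetry restoration in accelerating universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued from the in-in path integral that degenerate vacua communicate in cosmology even in infinite volume, so that a discrete symmetry cannot stay broken. We decide this question for the Ising field theory in accelerating 1+1 dimensional universes with non-increasing Hubble rate $H(t)$. If $m$ is the mass of a domain wall, the order parameter tends to zero if and only if $\int^\infty e^{-2\pi m/H}dt$ diverges. Its logarithm is then asymptotic to $-\int H\Delta(m/H)\,dt$, where $\Delta(\mu)=\mu^2/2-\mathrm{arccosh}^2(\sinh\pi\mu)/2\pi^2$. Thus the symmetry is restored in de Sitter space for every mass, at an exactly known rate, but remains broken forever in power-law inflation. No weak coupling or semiclassical approximation is made.

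---

In flat space, spontaneous symmetry breaking rests on the infinite size of the system. Changing the vacuum means changing the field everywhere, and the amplitude for this vanishes. An accelerating universe weakens the argument, because a fluctuation as large as the horizon can change the whole future of an observer. Whether the original vacuum is eventually forgotten becomes a dynamical question about in-in expectation values.

Kaya [1,2] approached this question by finding real stationary points of the in-in path integral, called pseudo-instantons, which connect different vacua in infinite volume. He suggested that a $Z_2$ symmetry cannot be broken in cosmology, and that domain walls might therefore fail to form. The argument gives no rate and does not say which expansion histories are enough.

More is known in exact de Sitter space. Restoration was found for Goldstone fields in [3], by the stochastic method for light fields in [4], and by an approximate renormalization group in [5]. The nucleation of heavy walls was computed semiclassically in [6]. On the other hand, discrete symmetries protected by a mixed anomaly can stay broken [7]. The work closest to ours is that of Galati and Vitouladitis [8], who solve the fermionic sector of the Ising field theory on $dS_2$ and derive non-perturbative constraints on the late-time dimensions of the spin and disorder operators. The same theory at constant curvature was studied in [9], and its relation to a time dependent spin chain is discussed in [10]. Here we compute the decay exponent of the spin for all $m/H$, and we go beyond de Sitter space to a necessary and sufficient condition for restoration. To our knowledge both results are new.

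To state them, take the metric
$$ds^2=-dt^2+a(t)^2dx^2,\qquad x\in\mathbb R,\quad t\ge0,\tag{1}$$
where $a$ is non-decreasing and twice continuously differentiable, and $a(0)=1$. The early history is otherwise arbitrary. After some time $t_0$ we require
$$H=\dot a/a>0,\qquad 0\le\kappa\equiv-\dot H/H^2\le\kappa_0<1 .\tag{2}$$

The Ising field theory describes a double-well scalar near its critical point. It has two vacua, separated by walls of mass $m>0$. We define it on (1) as the scaling limit of an infinite chain with comoving spacing $\epsilon$, whose evolution in conformal time is generated by
$$\mathcal H=-\frac1{2\epsilon}\sum_j\Big[\big(1+\tfrac12\epsilon ma\big)\sigma^z_j\sigma^z_{j+1}+\big(1-\tfrac12\epsilon ma\big)\sigma^x_j\Big].\tag{3}$$
At $t=0$ the system is placed in the ground state with $\langle\sigma^z\rangle>0$. The renormalized order parameter is
$$\mathcal M_\epsilon(t)=\langle\sigma^z\rangle_t\,/\,\langle\sigma^z\rangle_{\rm gs}.$$
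The denominator is the magnetization of the instantaneous ground state, which behaves as $(2\epsilon am)^{1/8}$ [11]. So $\mathcal M_\epsilon$ is the spin in units of its flat space value at the same physical cutoff. We write $\mathcal M(t)$ for any limit point of $\mathcal M_\epsilon(t)$ as $\epsilon\to0$ at fixed $t$. All estimates hold for every such limit point.

Our result is the following alternative.

*(A) If $\int_{t_0}^\infty e^{-2\pi m/H}dt<\infty$, then $\mathcal M(t)$ stays between two positive constants for all time.*

*(B) If the integral diverges, then $\mathcal M(t)\to0$, and*
$$\ln\mathcal M(t)=-(1+o(1))\int_{t_0}^tH\,\Delta(m/H)\,dt',\tag{4}$$
$$\Delta(\mu)=\frac{\mu^2}2-\frac1{2\pi^2}\,\mathrm{arccosh}^2(\sinh\pi\mu).\tag{5}$$

For $\sinh\pi\mu<1$, $\mathrm{arccosh}^2$ means $-\arccos^2$.

The proof has six steps. The first three reduce $\mathcal M$ to a functional of the fermion two-point function, with errors that do not grow in time. The last three evaluate that functional. We set $m=1$. Positive constants $c,C$ do not depend on $t$ or $\epsilon$ unless indicated, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

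The first step is to write the order parameter as a determinant. The Jordan–Wigner transformation turns the walls into free fermions. Each pair of lattice momenta $\pm q$ is a two-level system, with a unit Bloch vector $n$ whose components $n_{1,2}$ are odd in $q$ and whose component $n_3$ is even. Define
$$k=\frac2\epsilon\tan\frac q2,\qquad p=\frac ka,\qquad\Lambda=\frac2{\epsilon a},$$
and take $\epsilon$ so small that $\Lambda\ge2$ up to the time considered. Then (3) gives
$$\dot n=2h\times n,\qquad h_2=0,\qquad\zeta\equiv h_3+ih_1=\frac{1+ip}{1+ip/\Lambda}.\tag{6}$$
The instantaneous ground state is $n^0=h/|h|$, and $n=n^0$ at $t=0$.

Let $\tau_i$ be the Pauli matrices and put $A=n_3+i(n_1\tau_2-n_2\tau_1)$, which lies in $SU(2)$. By Wick's theorem, $\langle\sigma_0^z\sigma_L^z\rangle^2$ is the modulus of the block Toeplitz determinant of size $L$ with symbol $A$ [12]. For a smooth symbol with $\det A=1$, Widom's theorem [13] says that this determinant tends to $\det(PAPA^{-1}P)$, where $P$ projects on the sites $j\ge0$. The initial state clusters, and local evolution over a finite time preserves clustering [14]. The limit therefore equals $\langle\sigma^z\rangle^4$.

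Let $r$ be the reflection $j\to-1-j$. Introduce the trace class Hankel operator $\mathsf A=PArP$ and the operator $\mathsf S=PA\tau_3P$, both self-adjoint. From $rAr=\tau_3A\tau_3=A^{-1}$ and $rP=(1-P)r$ one finds
$$\mathsf S^2=PAPA^{-1}P=1-\mathsf A^2,\qquad\mathsf{SA}=-\mathsf{AS}.$$
Hence the eigenvalues of $\mathsf A$ in $(-1,1)$ come in opposite pairs. Moreover $\operatorname{tr}\mathsf A=\frac12[n_3(q{=}0)-n_3(q{=}\pi)]=0$, so the eigenvalues $\pm1$ also have equal multiplicity. It follows that $\langle\sigma^z\rangle^2=\det(1+\mathsf A)$. With $\mathsf A_0$ built from $n^0$,
$$\mathcal M_\epsilon^2=\det(1+\mathsf X),\qquad\mathsf X=(1+\mathsf A_0)^{-1/2}\,\mathsf V\,(1+\mathsf A_0)^{-1/2},\qquad\mathsf V=\mathsf A-\mathsf A_0 .\tag{7}$$

The map from $e^{iq}$ to $p$ is a Möbius transformation. It is implemented by a unitary operator that turns $P$ into the projection on $y>0$, where $y$ is Fourier conjugate to $p$. Write
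$$n_3=\int e^{-ipy}f_3\,dy,\qquad n_{1,2}=i\int e^{-ipy}f_{1,2}\,dy,$$
with $f$ real. Up to an overall sign, which is irrelevant because the spectrum is symmetric, $\mathsf A$ becomes the operator on $y>0$ with kernel
$$(f_3-f_1\tau_2+f_2\tau_1)(y+y').\tag{8}$$
This defines an operator $\mathsf A[n]$ linear in $n$, for vectors of any length. It obeys $\|\mathsf A[n]\|\le\sup|n|$ and $\|\mathsf A[n]\|_2^2=2\int_0^\infty y|f|^2dy$.

The second step shows that the expansion never brings a mode close to half filling:
$$|n-n^0|\le\frac{\pi}{2E},\qquad n\cdot n^0\ge c_0>0,\qquad E=\sqrt{1+p^2}.\tag{9}$$
For a given mode $p/\Lambda$ is constant. A fixed rotation therefore brings $h$ to $c_k(p,0,1)$, where $c_k=(1+\epsilon^2k^2/4)^{-1/2}$. Take $k>0$ and put $\vartheta=\arctan p$, so that $\dot\vartheta=-H\sin\vartheta\cos\vartheta$. In a frame whose third axis follows $n^0$, the components $\nu$ of $n$ obey
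$$\dot\nu_1=-2c_kE\nu_2-\dot\vartheta\nu_3,\qquad\dot\nu_2=2c_kE\nu_1,\qquad\dot\nu_3=\dot\vartheta\nu_1 .\tag{10}$$
If $\alpha,\varphi$ are the polar angles of $\nu$, then
$$\frac{d}{dt}(\alpha+\vartheta)=-|\dot\vartheta|(1-\cos\varphi)\le0 .$$
So $\alpha\le\pi/2-\vartheta=\arcsin(1/E)$, which gives the first bound.

Suppose now that $\alpha(t)\ge\pi/2-\delta$ with $\delta$ small. Then $\vartheta$ has fallen from above $\pi/2-\delta$ to below $\delta$. At all earlier times $\alpha+\vartheta\ge\pi/2-\delta$, and $\int|\dot\vartheta|(1-\cos\varphi)dt\le\delta$. Also $c_k\ge1/2$, and $k$ is so large that the mode crosses the range $\pi/6\le\vartheta\le\pi/3$ after $t_0$. For a fixed smooth bump $\chi\ge0$ supported in this range, these facts give
$$\int\chi(\vartheta)|\dot\vartheta|\,\nu_1\,dt\ge c-C\delta .$$
Next substitute $\nu_1=\dot\nu_2/2c_kE$ and integrate by parts. Since $|\dot H|\le H^2\le CH$, the same integral is at most $C\int|\dot\vartheta||\sin\varphi|\,dt\le C\sqrt\delta$. The two estimates conflict for small $\delta$, which proves (9).

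The third step removes the cutoff. We claim that
$$1+\mathsf X\ge c,\qquad\|\mathsf X-\mathsf V\|_2\le C,\qquad|\operatorname{tr}\mathsf X|\le C.\tag{11}$$
Work in a basis where $\tau_2$ is diagonal, so that the ground state symbol is $\mathrm{diag}(G,\bar G)$ with $G=\zeta/|\zeta|$. Put $w=1/|\zeta|$, which lies between $1/E$ and $1$. The symbol of $wn^0$ is $\mathrm{diag}(1/\bar\zeta,1/\zeta)$. Its Hankel kernel is $\mathrm{diag}\big(0,(1-\Lambda^{-1})e^{-y-y'}\big)$, so $\mathsf A[wn^0]\ge0$.

For $0<\lambda\le c_0/2$, consider $n'=n+\lambda(n-n^0)-\frac12c_0wn^0$. By (9),
$$|n'|^2\le1+\lambda(1+\lambda)|n-n^0|^2-\tfrac14c_0^2w\le1$$
once $\lambda$ is a small enough constant. Thus $\mathsf A[n']\ge-1$, and so $(1+\lambda)(1+\mathsf A)\ge\lambda(1+\mathsf A_0)$. This is the first claim. It also shows that $\langle\sigma^z\rangle_t$ never vanishes, so it stays positive.

For the other two claims, deform the Fourier integral onto the cut of $G$. This gives $\mathsf A_0=\mathrm{diag}(-\mathsf K_+,\mathsf K_-)$, with positive operators
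$$\mathsf K_\pm(y,y')=\frac1\pi\int_1^\Lambda\rho^{\pm1}e^{-s(y+y')}ds,\qquad\rho=\sqrt{\frac{(s-1)(\Lambda+s)}{(s+1)(\Lambda-s)}} .\tag{12}$$
Only $(1-\mathsf K_+)^{-1}$ can be large. Let $g$ be a function on $y>0$, identified with its Fourier transform, and let $v=(1+ip)^{-1/8}$. Multiplication by $v$ preserves the range of $P$, and the phase of $vG$ is at most $7\pi/16$ in modulus. Therefore
$$c\|vg\|^2\le\mathrm{Re}\langle vg,\bar Gg\rangle\le\|vg\|\,\|P\bar Gg\|,\qquad\|P\bar Gg\|^2=\langle g,(1-\mathsf K_+^2)g\rangle\le2\langle g,(1-\mathsf K_+)g\rangle .$$
For $e_s=e^{-sy}$ we have $\langle e_s,g\rangle=(1+s)^{1/8}\langle e_s,vg\rangle$. By duality,
$$\|(1-\mathsf K_+)^{-1/2}e_s\|\le Cs^{-3/8},\qquad s\ge1 .$$

Now set $\mathsf G=|\mathsf A_0|(1+\mathsf A_0)^{-1}$. Its first block is $\mathsf K_++\mathsf K_+(1-\mathsf K_+)^{-1}\mathsf K_+$, and its second block is at most $\mathsf K_-$. Inserting (12) and the last bound gives
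$$\gamma(y)\equiv[\operatorname{tr}\mathsf G(y,y)]^{1/2}\le Cy^{-5/8}e^{-y/2}.$$
So $\gamma$ is integrable and the convolution $\gamma*\gamma$ is square integrable, uniformly in $\Lambda$. The kernel of $\mathsf V$ is a function $V(y+y')$, with $\|V\|_{L^2}\le C$ by (9). The operator $\mathsf Z=(1+\mathsf A_0)^{-1/2}-1$ obeys $\mathsf Z^2\le\mathsf G$, so its column at $y$ has norm at most $\gamma(y)$. Consequently
$$\|\mathsf{ZV}\|_2\le C\|V\|_{L^2}\int\gamma\,dy,\qquad\|\mathsf{ZVZ}\|_2+\big|\operatorname{tr}[\mathsf A_0(1+\mathsf A_0)^{-1}\mathsf V]\big|\le C\int|V|\,(\gamma*\gamma)\,dy .$$
Since $\mathsf X=(1+\mathsf Z)\mathsf V(1+\mathsf Z)$ and $\operatorname{tr}\mathsf V=0$, this proves (11).

By (11) and $\|\mathsf V\|\le2$, the spectrum of $\mathsf X$ lies in a fixed compact interval of $(-1,\infty)$. Enlarge the interval to contain $\pm\,\mathrm{sech}(\pi/H(t_0))$. On it define $\psi(x)=\mathrm{sgn}(x)\sqrt{x-\ln(1+x)}$, and extend $\psi$ linearly outside. For self-adjoint $\mathsf Y$, put
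$$\Phi(\mathsf Y)=\|\psi(\mathsf Y)\|_2 .$$
Since $\psi$ is Lipschitz, taking matrix elements between eigenvectors of $\mathsf Y$ and $\mathsf Y'$ gives $|\Phi(\mathsf Y)-\Phi(\mathsf Y')|\le C\|\mathsf Y-\mathsf Y'\|_2$. Equation (7) reads $-2\ln\mathcal M_\epsilon=\Phi(\mathsf X)^2-\operatorname{tr}\mathsf X$.

At fixed $t$, the vector $n-n^0$ converges in $L^2(dp)$ as $\epsilon\to0$, by (9) and dominated convergence. Its $p$ derivative stays bounded in $L^2$. Indeed, differentiating (10) in $k$ gives $|\partial_k\nu|\le C_t/(1+|k|)$, because $\partial_k(c_kE)$ is bounded while $\dot\vartheta$, $\partial_k\dot\vartheta$ and $\nu-(0,0,1)$ are $O(1/(1+|k|))$. By the Cauchy–Schwarz inequality, $\mathsf V$ then converges in Hilbert–Schmidt norm. We conclude that
$$-2\ln\mathcal M(t)=\big(\Phi(\mathsf V)+O(1)\big)^2+O(1),\tag{13}$$
uniformly in $t$. From here on $\epsilon=0$, so $h=(p,0,1)$. The ground state is $f^0=(K_1,0,K_0)/\pi$ for $y>0$, where $K_j$ are modified Bessel functions.

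The fourth step constructs a de Sitter solution for comparison. In terms of $F(x,t)=af(ax,t)$, equation (6) is the hyperbolic system
$$\dot F_1=-2F_2,\qquad\dot F_2=2F_1+\frac2aF_3',\qquad\dot F_3=\frac2aF_2' .\tag{14}$$
For constant $H$, put $\mu=1/H$ and $u=Hy/2$. A time independent $f$ solves (14) if
$$f_2=uf_3,\qquad f_1=\partial_y[(u^2-1)f_3],\qquad\partial_y(yf_1)=-yf_3 .\tag{15}$$
These combine into a hypergeometric equation. We take the solution $f^H$ that is regular at the horizon $u=1$:
$$f_3^H=\frac{\mu}{2\sinh\pi\mu}\,{}_2F_1(1+i\mu,1-i\mu;2;1-u^2)=\frac1{2\pi}\int_{-\infty}^\infty e^{2i\mu\xi}J\,d\xi ,\tag{16}$$
$$J=\frac1{Q(Q+\cosh\xi)},\qquad Q=\sqrt{u^2+\sinh^2\xi}.$$
The second form follows from Euler's integral $\int_0^\infty s^{-i\mu}(1+s)^{i\mu-1}(1+su^2)^{-1-i\mu}ds$ on substituting $e^{2\xi}=(1+s)/[s(1+su^2)]$. As $y\to0$, we have $f_3^H\simeq-\pi^{-1}\ln|y|$ and $yf_1^H\to1/\pi$. With $f_1^H$ read as a principal value, (15) holds across $y=0$. Rescaling $\xi$ and integrating by parts once shows that $f_3^H\to K_0/\pi$ as $H\to0$.

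We need two properties of $f^H$. The first is that, for each $L$ and all $H\le H(t_0)$,
$$\|\partial_Hf^H\|_{L^2(|y|<L/H)}\le C_L,\qquad\text{hence}\qquad\|f^H-f^0\|_{L^2(|y|<L/H)}\le C_LH.\tag{17}$$
To prove it, differentiate (16) at fixed $y$ and fixed $\xi/H$:
$$\partial_Hf_3^H=\frac1{2\pi H}\int e^{2i\mu\xi}J_1\,d\xi,\qquad J_1=(1+\xi\partial_\xi+u\partial_u)J .$$
Let $\varrho=\sqrt{u^2+\xi^2}$. The function $\varrho J=1-\varrho+O(\varrho^2)$ is smooth in polar coordinates, and $J_1=\partial_\varrho(\varrho J)$. Thus $|\partial_\xi^jJ_1|\le C_{L,j}\,\varrho^{1-j}e^{-|\xi|}$ for $j\ge1$ and $|u|\le L$. Integrating by parts once, or five times, gives $|\partial_Hf_3^H|\le C_L(1+|y|)^{-3}$. The other components follow from $f_2=uf_3$ and $yf_1=\pi^{-1}-\int_0^yy'f_3\,dy'$.

The second property concerns large distances. The connection formula for ${}_2F_1$ gives, as $y\to\infty$,
$$f_1^H+if_2^H\simeq b\,e^{i\theta}y^{-1+2i\mu},\qquad f_3^H=O(y^{-2}),\qquad b^2=\frac{2\mu}{\pi\sinh2\pi\mu},\tag{18}$$
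with a constant phase $\theta$. For the modulus we need a version that is uniform in $H$. By (15), the quantity $j=y|f^H|^2-4f_2^Hf_3^H/H$ obeys $\partial_yj=-|f^H|^2$. Also $j=y|f^H|^2(1+O(1/u))$. Integrating $\partial_y\ln(yj)=O(1/uy)$ from infinity yields
$$y^2|f^H|^2=b^2\,(1+O(1/u)),\qquad u\ge2,\tag{19}$$
with an absolute constant in the error term.

The fifth step estimates the size of $\mathsf V$, which for dilute walls counts the pairs whose members lie on opposite sides of the spin. If $U$ solves (14) with an added source $S$, then for any Lipschitz weight $w$,
$$\frac d{dt}\int w|U|^2dx=\int\Big(\dot w|U|^2-\frac4aw'U_2U_3+2w\,U\cdot S\Big)dx .\tag{20}$$
This extends to locally square integrable solutions by smoothing in $x$. Since $4|U_2U_3|\le2|U|^2$, signals travel with comoving speed at most $2/a$.

Let $\ell=1/aH$, so that $\dot\ell=-(1-\kappa)/a$. The remaining conformal time $\eta=\int_t^\infty dt'/a$ is at most $\ell/(1-\kappa_0)$. Take $L\ge8/(1-\kappa_0)$ and define
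$$\mathcal E_L=\int(L/H-|y|)_+\,|f-f^{H(t)}|^2dy,\qquad D_L=\int_{|y|<L/H}|f-f^{H(t)}|^2dy .$$
The difference $f-f^{H(t)}$ is locally square integrable and has the source $-\dot H\partial_Hf^H$. Apply (20) with $w=(L\ell-|x|)_+$. Using (17) and $\dot H^2/H^2\le|\dot H|$, we get
$$\dot{\mathcal E}_L\le-2D_L+C_L\frac{|\dot H|}H\sqrt{D_L}\le-D_L+C_L|\dot H| .$$
Now $D_L\ge H\mathcal E_L/L$, while (2) implies $\int|\dot H|dt<\infty$ and $\int Hdt=\infty$. Therefore
$$\mathcal E_L(t)\to0,\qquad\int_{t_0}^\infty D_L\,dt<\infty .\tag{21}$$
Together with (17), this shows that distances $y<2L/H$ contribute $O_L(1)$ to $\|\mathsf V\|_2^2$.

For larger distances, let $\chi$ be a smooth step rising from $0$ at $L$ to $1$ at $2L$. Apply (20) to $F$ with $w_\pm=(x\pm2\eta)\chi(x/\ell)$. The terms in which $x\pm2\eta$ is differentiated are non-positive for $w_+$ and non-negative for $w_-$. In both cases the remaining terms equal
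$$(1+O(1/L))(1-\kappa)H\int\chi'(Hy)\,y^2|f|^2\,d(Hy)=(1+O(1/L))(1-\kappa)Hb^2+O_L(D_{2L}),$$
where we used (19) and $b$ is evaluated at $H(t)$. The error $D_{2L}$ is integrable in time by (21). So is $\kappa Hb^2=b^2|\dot H|/H$, because $H$ is monotone. Finally $w_-\le x\chi\le w_+$, and $f^0$ decays exponentially. We obtain
$$\tfrac12\|\mathsf V\|_2^2=(1+O(1/L))B(t)+O_L(1),\qquad B(t)=\int_{t_0}^tHb^2dt'=\frac2\pi\int_{t_0}^t\frac{dt'}{\sinh(2\pi/H)} .\tag{22}$$
As $H$ is bounded, $B$ stays finite exactly when $\int e^{-2\pi/H}dt$ converges. Since $\Phi(\mathsf V)\le C\|\mathsf V\|_2$, equations (13) and (22) prove (A).

The sixth step evaluates $\Phi(\mathsf V)$ when $B\to\infty$. Fix a small comoving length $x_1$, and let $\mathsf V'$ be the operator (8) built from $F$ restricted to $L\ell(t)<x<x_1$. Then $\|\mathsf V-\mathsf V'\|_2$ is bounded in time. For small $x$ this was shown above. For $x>x_1$ it follows from the finite propagation speed, starting from the time at which $L\ell=x_1$.

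Given $x_*$ in the retained range, define $t'\le t$ by $L\ell(t')=x_*$. After $t'$, signals travel at most $2\eta(t')\le x_*/2$. Hence (19) gives
$$\int_{x_*}^{2x_*}x|F(x,t)|^2dx\le C\,b(t')^2+C\,\mathcal E_{8L}(t').$$
Let $\beta^2$ be the supremum of the right side over $x_*<x_1$. The block of $\mathsf V'$ between the intervals $[2^i,2^{i+1}]$ and $[2^j,2^{j+1}]$ then has Hilbert–Schmidt norm at most
$$C\beta\,2^{-|i-j|/2}.\tag{23}$$

Suppose first that $H\to0$. Then $\beta\to0$ as $x_1\to0$, and (23) gives $\|\mathsf V'\|\le C\beta$. Since $\psi(x)\simeq x/\sqrt2$ near zero, we have $\Phi(\mathsf V')^2=\frac12\|\mathsf V'\|_2^2(1+O(\beta))$. Let $t\to\infty$, then $x_1\to0$, then $L\to\infty$. Equations (13) and (22) give $-\ln\mathcal M\sim B/2$. This is (4), because (5) implies $\Delta\sim b^2/2$ as $\mu\to\infty$.

Suppose instead that $H$ tends to a positive limit $1/\mu$. Cut the range of $\ln x$ into intervals of length $R$. Their number is $N\sim R^{-1}\ln a$. By (23), deleting the blocks of $\mathsf V'$ that connect different intervals costs $O(\sqrt N)$ in Hilbert–Schmidt norm, with a constant independent of $R$ and $L$. The two end pieces cost an amount bounded in time.

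Consider one interval $[x_*,e^Rx_*]$, with $t'$ as before. Choose $L$ large and then $x_1$ small. By (18) and (21), $F(t')$ is as close as we wish in $L^2(x\,dx)$, on $[x_*,4e^Rx_*]$, to a profile
$$F_1+iF_2=be^{i\theta}x^{-1+2i\mu},\qquad F_3=0,$$
for some phase $\theta$. Multiplied by $e^{2i(t-t')}$, this profile solves (14) apart from the gradient terms. Their integral over all later times has norm $O_R(\eta(t')/x_*)=O_R(1/L)$. By (20), the closeness persists on $[2x_*,2e^Rx_*]$ for all $t\ge t'$.

Each diagonal block is thus within Hilbert–Schmidt distance one of an off-diagonal matrix operator with entry $b(x+x')^{-1-2i\mu}$, up to a constant phase. Conjugate by $\mathrm{diag}(x^{i\mu},x^{-i\mu})$ and pass to the variable $\ln x$. The entry becomes a convolution on an interval of length $R$, with kernel
$$b\,\Big(2\cosh\tfrac12(\ln x-\ln x')\Big)^{-1-2i\mu}.$$
The eigenvalues of the Fourier transformed matrix kernel are $\pm s(\omega)$, where
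$$s(\omega)^2=b^2\left|\frac{\Gamma(\frac12+i\mu+i\omega)\,\Gamma(\frac12+i\mu-i\omega)}{\Gamma(1+2i\mu)}\right|^2=\frac2{\cosh2\pi\omega+\cosh2\pi\mu}.\tag{24}$$

We now use Szegő's first limit theorem [15]. For such a truncated convolution $\mathsf W_R$,
$$\frac1R\operatorname{tr}g(\mathsf W_R)\to\int\frac{d\omega}{2\pi}\,[g(s)+g(-s)]$$
whenever $g(x)/x^2$ is continuous. For powers of $x$ this is a direct computation, and polynomial approximation gives the rest. With $g=\psi^2$, the integrand is $-\ln(1-s^2)$. Let $t\to\infty$ and then $R\to\infty$. The $O(\sqrt N)$ errors drop out, and (13) gives
$$\lim_{t\to\infty}\frac{-\ln\mathcal M}{\ln a}=\int_0^\infty\frac{d\omega}{2\pi}\,\ln\frac{\cosh2\pi\omega+\cosh2\pi\mu}{\cosh2\pi\omega+\cosh2\pi\mu-2}.\tag{25}$$
Integrating the identity $\int_0^\infty\sinh z\,(\cosh x+\cosh z)^{-1}dx=z$ with respect to $z$ evaluates this as $(z_1^2-z_2^2)/8\pi^2$. Here $z_1=2\pi\mu$ and $\cosh z_2=\cosh z_1-2$, that is, $\cosh(z_2/2)=\sinh\pi\mu$. The result is (5), and the proof of (B) is complete.

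Restoring $m$, we can check (5) at both ends. For light walls,
$$\Delta=\tfrac18-\tfrac12\mu+\mu^2+\dots$$
The first term is the dimension of the spin in the critical theory. The second agrees with conformal perturbation theory on the unit sphere. At chordal distance $2s$, the first correction to $\ln\langle\sigma\sigma\rangle$ is $\mu sK(\sqrt{1-s^2})$, with $K$ the complete elliptic integral. Continued to large $s$, this grows as $\mu\ln s$, which shifts the dimension by $-\mu/2$.

For heavy walls,
$$H\Delta\simeq\frac{2m}\pi e^{-2\pi m/H}.$$
This agrees with a dilute gas estimate, including the prefactor. Pairs nucleate at the rate $(mH/2\pi)e^{-2\pi m/H}$ per unit length [6]. Each flips a region of length $2/H$, and a spin relaxes at twice its flipping rate. Neither check was used in the proof.

We can now return to the proposal of [1]. In de Sitter space its central conclusion holds in this model: $\mathcal M=a^{-\Delta+o(1)}$ with $\Delta>0$ for every mass. If the initial time is sent to past infinity, the order parameter retains no trace of the chosen vacuum, although space is infinite.

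As a statement about cosmology in general, the proposal fails. Power-law inflation, $a\propto t^\gamma$ with $\gamma>1$, accelerates forever and has an event horizon, yet it falls under (A). The boundary lies very close to de Sitter space. If $H=H_*/\ln(t/t_*)$ at late times, the symmetry is restored precisely when $H_*\ge2\pi m$, and at equality $\mathcal M=(\ln t)^{-2mt_*/\pi+o(1)}$. The condition has the same form as Hajek's criterion for simulated annealing [16], with temperature $H/2\pi$ and barrier $m$.

Restoration also does not prevent domain walls. A superposition of the two homogeneous vacua would have zero magnetization but perfect long range order. Our state clusters at every time, so the long distance limit of the renormalized spin correlator is $\mathcal M^2$, and it disappears together with the order parameter. The symmetry is restored because space breaks up into domains.

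The proof uses the free fermion structure of the Ising theory in one space dimension, and it does not cover a general scalar potential or 3+1 dimensions. We expect a similar criterion there, with $2\pi m/H$ replaced by the action of a horizon sized wall, but this remains a conjecture. In the model solved here, infinite volume does not by itself protect a vacuum, and a horizon does not by itself destroy it. The outcome depends on whether an observer meets a finite or an infinite number of wall nucleations.
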